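\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\def\P{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\cO{{\mathcal{O}}}
\def\cI{{\mathcal{I}}}
\def\bM{{\overline{M}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Deformed Weyl arrangements and interpolation]
{Deformed Weyl arrangements of type $A_2$ and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe, Faenzi and Vall\`es proved that the logarithmic bundles of the
deformed Weyl arrangements of type $A_2$ are twists of Steiner bundles.
We give a short proof, without induction, based on Lagrange
interpolation on a triangle of lattice points. As a complement, we
write down the Steiner matrix and recover the unstable lines from it.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic zero, let $S=K[x,y,z]$, and let
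$\cO$ be the structure sheaf of $\P^2$. For integers $k,j\ge 0$, the
\textit{deformed Weyl arrangement} $\A=\A_{A_2}^{[-j,k+j]}$ is the line
arrangement with equation:
\[
f=z\prod_{s=-j}^{k+j}(x-sz)(y-sz)(x+y-sz)=0.
\]
Its \textit{logarithmic bundle} $T_\A$ is the sheaf associated with
$D_0(\A)=\{\theta\in\mathrm{Der}(S)\mid\theta(f)=0\}$, where a
derivation is graded by the degree of its coefficients.

The values $k=0,1$ give the extended Catalan and Shi arrangements, for
which $T_\A$ splits, see \cite{Y}. The other values are covered by the
main theorem of Abe, Faenzi and Vall\`es, \cite[Theorem 1]{AFV}. We
state it with $k=1$ included, since our proof applies there too.

\begin{theorem}\label{main}
For all $k\ge 1$ and $j\ge 0$ there is an exact sequence:
\[
0\to\cO(-1)^{k-1}\to\cO^{k+1}\to T_\A(2k+3j+1)\to 0.
\]
\end{theorem}

The proof in \cite{AFV} starts from a grid and adds the diagonal lines
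one at a time. It consists of two inductions, one by extensions and one
by reductions of Steiner bundles \cite{V}. Each step uses a count of
triple points and the deletion sequence of \cite{FV}. Addition and
deletion are also the method of the recent work \cite{AF} on types
$A_3$ and $B_2$.

Here we treat all the lines at once. The affine triple points of $\A$
form a lattice triangle with three corners cut off, one for each family
of parallel lines. The Lagrange basis of this triangle shows that $H^0$
and $H^1$ of $T_\A(2k+3j)$ both vanish. The theorem then follows from
Serre duality and Castelnuovo--Mumford regularity.

The Lagrange basis is classical, see \cite{N,CY}. The sequence
\eqref{seq} below is the analogue, for three pencils with collinear
centres, of the one given by Marchesi and Vall\`es \cite[\S 2]{MV} for
non-collinear centres. A related criterion for a linear resolution is
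due to Dimca and Sticlaru \cite[\S 3]{DS}. It takes as input the Tjurina
number and the least degree of a derivation, and we do not use it.

A line $L$ is \textit{unstable} if $H^0(E^\vee|_L)\neq 0$, where
$E=T_\A(2k+3j+1)$. The same products of linear forms, taken one degree
higher, give the matrix of Theorem \ref{main}. This yields a new proof
of \cite[Theorem 2]{AFV} as well.

\begin{theorem}\label{lines}
For $k\ge 4$, the unstable lines are exactly the following six:
\[
\begin{array}{lll}
x=(k+j)z, & y=(k+j)z, & x+y=-jz,\\
x=-(j+1)z, & y=-(j+1)z, & x+y=(k+j+1)z.
\end{array}
\]
For $k=3$, they include these six and are exactly the tangents to the
smooth conic:
\[
C_j=\{4(x^2+xy+y^2)-12(x+y)z=3j(j+4)z^2\}.
\]
\end{theorem}

In \S\ref{preliminaries} we recall some textbook facts. Theorem
\ref{main} is proved in \S\ref{resolution}. The matrix and Theorem
\ref{lines} are in \S\ref{unstable}, which is not needed for Theorem
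\ref{main}.

\section{Preliminaries}\label{preliminaries}

\subsection{Sheaves on the plane}\label{sheaves}

The kernel of a map of vector bundles on $\P^2$ is reflexive, hence
locally free. A bundle $T$ of rank $2$ satisfies
$T^\vee\simeq T(-c_1(T))$. Mumford's regularity theorem
\cite[Lecture 14]{M} says that, if $H^1(T(d-1))=H^2(T(d-2))=0$, then
$S_1\otimes H^0(T(t))\to H^0(T(t+1))$ is surjective for all $t\ge d$.

\subsection{Logarithmic derivations}\label{derivations}

Let $D(\A)$ be the module of derivations $\theta$ such that $\ell$
divides $\theta(\ell)$ for every linear factor $\ell$ of $f$, or
equivalently such that $f$ divides $\theta(f)$. The $S$-linear maps
$\theta\mapsto\theta(f)/f$ and $\theta\mapsto\theta(z)/z$ on $D(\A)$
send the Euler derivation $\theta_E$ to non-zero constants. So both
kernels are isomorphic to $D(\A)/S\theta_E$, and:
\[
D_0(\A)\simeq\{\theta\in D(\A)\mid\theta(z)=0\}.
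\]

\section{Resolution by interpolation}\label{resolution}

In this section we prove Theorem \ref{main}. Write $T=T_\A$ and set:
\[
N=k+2j+1,\qquad d=2k+3j+1,\qquad\mbox{so that}\quad 2d-3N=k-1.
\]

\subsection{Passing to the triple points}

Consider the linear forms:
\[
u=(k+j)z-x,\qquad v=(k+j)z-y,\qquad w=x+y+jz.
\]
They satisfy $u+v+w=(d-1)z$. Put $[u]_a=\prod_{0\le i<a}(u-iz)$, and
likewise for $v$ and $w$. Then $f=z[u]_N[v]_N[w]_N$.

A derivation with $\theta(z)=0$ amounts to a triple
$(\theta(u),\theta(v),\theta(w))$ with sum zero, and it satisfies
$\theta(u-iz)=\theta(u)$. By \S\ref{derivations}, $D_0(\A)$ is therefore
isomorphic to:
\[
M=\{(P,Q,R)\in [u]_NS\oplus[v]_NS\oplus[w]_NS\mid P+Q+R=0\}.
\]
Thus $M$ is the kernel of a map $S(-N)^3\to S$, so $M_t=H^0(T(t))$ for
all $t$. We get an exact sequence:
\begin{equation}\label{seq}
0\to T\to\cO(-N)^3\xrightarrow{([u]_N,\,[v]_N,\,[w]_N)}\cI_Z\to 0,
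\end{equation}
where $Z$ is the scheme cut out by the three forms. It is finite and
reduced, being a subscheme of the transverse intersection
$[u]_N=[v]_N=0$. In particular $T$ is a bundle of rank $2$ with
$c_1(T)=-3N$.

\subsection{Cutting the corners of a triangle}

Write the points of the chart $z=1$ in the coordinates $(u,v,w)$, and
let:
\[
\Delta=\{(a,b,c)\in\mathbb{Z}_{\ge 0}^3\mid a+b+c=d-1\}.
\]
Then $Z$ consists of the points of $\Delta$ with $a,b,c<N$. The rest of
$\Delta$ is the union of the three \textit{corners} $\{a\ge N\}$,
$\{b\ge N\}$ and $\{c\ge N\}$, which are disjoint because $d-1<2N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\foreach \ia in {0,...,7}{\foreach \ib in {0,...,7}{
  \pgfmathtruncatemacro{\ic}{7-\ia-\ib}
  \pgfmathtruncatemacro{\imax}{max(\ia,\ib,\ic)}
  \ifnum\ic>-1
    \ifnum\imax<5 \fill (\ia+\ib/2,0.866*\ib) circle (5pt);
    \else \draw (\ia+\ib/2,0.866*\ib) circle (5pt);
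    \fi
  \fi}}
\end{tikzpicture}
\caption{The set $Z$ (black) and the corners (white), for $k=2$, $j=1$.}
\end{figure}

\begin{lemma}\label{key}
The map $H^0(\cO(d-1-N))^3\to H^0(\cI_Z(d-1))$ induced by \eqref{seq}
is bijective.
\end{lemma}

\begin{proof}
For $(a,b,c)\in\Delta$, consider the form of degree $d-1$:
\[
e_{abc}=[u]_a[v]_b[w]_c.
\]
It is non-zero at $(a',b',c')\in\Delta$ exactly when $a'\ge a$,
$b'\ge b$ and $c'\ge c$, that is, when $(a',b',c')=(a,b,c)$. Since
$|\Delta|=\dim S_{d-1}$, these forms are a basis of $S_{d-1}$, and those
indexed by the corners are a basis of $H^0(\cI_Z(d-1))$.

The forms indexed by the corner $\{a\ge N\}$ are multiples of $[u]_N$.
They correspond to the non-negative triples $(a-N,b,c)$ with sum
$d-1-N$, so there are $\dim S_{d-1-N}$ of them. Hence they are a basis
of $[u]_NS_{d-1-N}$. The same holds for the other two corners, and so:
\[
H^0(\cI_Z(d-1))=[u]_NS_{d-1-N}\oplus[v]_NS_{d-1-N}\oplus[w]_NS_{d-1-N}.
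\qedhere
\]
\end{proof}

\subsection{Reading off the resolution}

\begin{proof}[Proof of Theorem \ref{main}]
Line bundles on $\P^2$ have no $H^1$, so Lemma \ref{key} and \eqref{seq}
give:
\[
H^0(T(d-1))=H^1(T(d-1))=0.
\]
In particular $M_t=0$ for all $t<d$. By Serre duality and
$T^\vee\simeq T(3N)$, we also have:
\[
H^2(T(d-2))^*\simeq H^0(T(3N-d-1))=M_{d-k}=0.
\]
By Mumford's theorem, $M$ is generated by $M_d$. Choose a basis of
$M_d$. As $M$ is the kernel of a map of free modules, Hilbert's syzygy
theorem shows that the relations among these generators form a free
module:
\[
0\to\bigoplus_{i=1}^q S(-t_i)\to S(-d)^{q+2}\to M\to 0,
\qquad t_i\ge d+1.
\]
Sheafify and twist by $d-1$. Since $H^1(T(d-1))=H^2(\cO(-1))=0$, we get
$H^2(\cO(d-1-t_i))=0$, which forces $t_i=d+1$ for all $i$. Finally,
$q=c_1(T(d))=2d-3N=k-1$.
\end{proof}

\section{Steiner matrix and unstable lines}\label{unstable}

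We keep the notation above, take $(u,v,z)$ as coordinates on $\P^2$, and
extend $K$ to its algebraic closure.

\subsection{Restricting to infinity}

Let $B=S/zS=K[U,V,W]/(U+V+W)$, where $U,V,W$ are the classes of $u,v,w$,
and put:
\[
\bM=\{(P,Q,R)\in U^NB\oplus V^NB\oplus W^NB\mid P+Q+R=0\}.
\]
This is the kernel of a map $B(-N)^3\to B$ with cokernel of finite
length. So it has a basis $g_1,g_2$ of degrees $d_1\le d_2$, with
$d_1+d_2=3N$. Define a derivation $\delta$ of $B$ by:
\[
\delta U=UV,\qquad\delta V=-UV,\qquad\delta W=0.
\]
It acts on $\bM$ componentwise and raises degrees by one. The first
assertion of the next lemma is known, see \cite{W}.

\begin{lemma}\label{exponents}
We have $d_2\le d_1+1$. If equality holds, then $g_1,\delta g_1$ is a
basis of $\bM$.
\end{lemma}

\begin{proof}
Write $g_1=(P,Q,R)$. If $P$ and $Q$ were linearly dependent, then
$P,Q,R$ would be scalar multiples of one form, divisible by two of
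$U^N,V^N,W^N$. This is impossible as $d_1<2N$. So $P/Q$ is a
non-constant function of $U/V$. Since $\delta(U/V)\neq 0$, we get
$\delta(P/Q)\neq 0$. Thus $\delta g_1\notin Bg_1$, which implies both
claims.
\end{proof}

It follows that $d_2=d-\lfloor\frac{k-1}{2}\rfloor$, that
$\dim\bM_d=k+1$, and that $\dim\bM_{d-1}=k-1$.

\subsection{Writing down the matrix}

We lift $\bM_d$ to $M_d$ by replacing powers with falling factorials.
For the Shi and Catalan arrangements, a related discretization was used
by Suyama and Yoshinaga \cite{SY}.

\begin{prop}\label{matrix}
The bundle $E=T(d)$ is the cokernel of:
\[
uV-vU-z\delta:\ \bM_{d-1}\otimes\cO(-1)\to\bM_d\otimes\cO,
\]
where $U,V,\delta$ act on the first factor and $u,v,z$ on the second.
\end{prop}

\begin{proof}
Define a linear map $\phi:K[U,V,W]_d\to S_d$ by
$\phi(U^aV^bW^c)=[u]_a[v]_b[w]_c$. For a monomial $h=U^aV^bW^c$ of
degree $d-1$, it sends $Uh$, $Vh$, $Wh$ to:
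\[
(u-az)e_{abc},\qquad(v-bz)e_{abc},\qquad(w-cz)e_{abc}.
\]
These add up to zero, so $\phi$ descends to $B_d$. Since
$\delta h=(aV-bU)h$, the same formulas give:
\begin{equation}\label{relation}
u\,\phi(Vh)-v\,\phi(Uh)=z\,\phi(\delta h),
\end{equation}
both sides being $z(av-bu)e_{abc}$. By linearity, \eqref{relation} holds
for all $h\in B_{d-1}$.

Applied componentwise, $\phi$ maps $\bM_d$ to $M_d$. This map is
injective because $\phi(g)$ reduces to $g$ modulo $z$. It is bijective
because both spaces have dimension $k+1$. Now \eqref{relation} attaches
to each $h\in\bM_{d-1}$ a linear relation among the generators of $M$,
which is non-trivial when $h\neq 0$. This gives $k-1$ independent linear
relations, and by Theorem \ref{main} they generate all relations.
\end{proof}

\subsection{Finding the unstable lines}

\begin{proof}[Proof of Theorem \ref{lines}]
Dualize the presentation of Proposition \ref{matrix} and restrict it to
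a line $L$. We see that $L$ is unstable if and only if the images of
$uV-vU-z\delta$ at two distinct points of $L$ do not span $\bM_d$. As
$k\ge 3$, we have $d_2\le d-1$. So $U\bM_{d-1}+V\bM_{d-1}=\bM_d$, and
the line $z=0$ is not unstable.

Any other line is $L=\{\alpha u+\beta v=\gamma z\}$ with
$(\alpha,\beta)\neq(0,0)$. Let $p\in K^2$ be the point
$(U,V)=(\beta,-\alpha)$. Write $\bM|_p\simeq K^2$ for the fibre of $\bM$
at $p$, and $g|_p$ for the class of $g\in\bM$ in it. At the point
$(\beta,-\alpha,0)$ of $L$, the matrix is multiplication by
$\xi=\alpha U+\beta V$, with cokernel
$\bM_d/\xi\bM_{d-1}\simeq\bM|_p$. At a point $(u_0,v_0,1)$ of $L$, it is
$u_0V-v_0U-\delta$, and $(u_0V-v_0U)(p)=-\gamma$. Hence $L$ is unstable
if and only if the following map is not surjective:
\[
\rho:\bM_{d-1}\to\bM|_p,\qquad h\mapsto(\delta h+\gamma h)|_p.
\]

First let $L=\{u=\gamma z\}$, so that $p=(0,-1)$. For
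$h=(U^NP',V^NQ',W^NR')$, the values $P'(p)$ and $Q'(p)$ are coordinates
on $\bM|_p$. Every element of $\delta(B)$ vanishes at $p$, so in these
coordinates:
\[
\rho(h)=\big((\gamma-N)P'(p),\ \gamma\,Q'(p)\big).
\]
Since $h\mapsto h|_p$ maps $\bM_{d-1}$ onto $\bM|_p$, the line $L$ is
unstable exactly when $\gamma\in\{0,N\}$. Permuting $u,v,w$ preserves
$\A$. So the unstable lines with $\alpha\beta(\alpha-\beta)=0$ are those
on which $u$, $v$ or $w$ equals $0$ or $Nz$. These are the six lines of
the statement.

Next let $k\ge 4$ and $\alpha\beta(\alpha-\beta)\neq 0$. For
$g\in\bM_{d-2}$ we have:
\[
\rho(\xi g)=(\delta\xi)(p)\,g|_p=-\alpha\beta(\alpha-\beta)\,g|_p.
\]
If $k\ge 5$, then $d_2\le d-2$, so $\rho$ is surjective. If $k=4$, then
$(d_1,d_2)=(d-2,d-1)$, and the image of $\rho$ contains $g_1|_p$. For a
linear form $\eta$ with $\eta(p)=1$, we have
$\rho(\eta g_1)\equiv(\delta g_1)|_p$ modulo $g_1|_p$. So $\rho$ is
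surjective by Lemma \ref{exponents}. In both cases $L$ is not unstable.

Finally let $k=3$, so that $d_1=d_2=d-1$. In the basis $g_1,g_2$, the
map $\rho$ is $\gamma$ times the identity plus a $2\times 2$ matrix of
linear forms in $\alpha,\beta$. Thus the unstable lines form the conic
$\det\rho=0$ in the dual plane. Put $X=x-z$, $Y=y-z$ and $r=(j+2)z$.
Then $C_j$ has equation $4(X^2+XY+Y^2)=3r^2$. The six lines are
$X=\pm r$, $Y=\pm r$ and $X+Y=\pm r$, and they are all tangent to $C_j$.
So the conic $\det\rho=0$ shares six points with the smooth conic dual
to $C_j$, and the two coincide by B\'ezout's theorem.
\end{proof}

\end{document}
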